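\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ms}{\mathrm{Ms}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}

\title{Seedless Multimergers and a Sharp Shearer Bound for Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

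\begin{document}
\maketitle

\begin{abstract}
If a cube $\Sigma^t$ is partitioned into $c$ parts, how large must the largest $s$-dimensional axis-parallel projection of a part be? Shearer's lemma gives density $c^{-s/t}$. Kopparty and Vishvajeet posed this question in their work on seedless multimergers, and singled out the case of a huge alphabet and $c=\mathrm{poly}(t)$. We determine the exponent in this case whenever $s/t$ is bounded away from $1$:
\begin{itemize}
\item The answer is $t^{o(1)}\cdot\min(1,t/c)^{s/t}$. Thus the correct form of Shearer's bound for partitions has $c/t$ in place of $c$.
\item If $c\le t^{1-\eps}$, then some part has a projection of density $1-o(1)$ onto $t-o(t)$ coordinates. For $c=2$ this is Friedgut's conjecture on influential coalitions, which was proved only recently. We show that it continues to hold for almost $t$ outcomes, and that it fails for $t\ln^2 t$ outcomes.
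\item The best seedless map from $s$-where random sources to $m=O(\log t)$ bits has worst-case output min-entropy $\frac st\max(0,m-\log_2 t)\pm o(\log t)$.
\end{itemize}
The main technical result is a dichotomy for covers of the cube: either one set has an almost full projection, or the projections of the sets overlap $t^{1-o(1)}$ times. Its proof combines an entropy decomposition with a level-$d$ inequality for global functions.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about {\em projections of partitions}, the partition analogue of Shearer's lemma introduced by Kopparty and Vishvajeet~\cite{KV}.

Let $v(t,s,c)$ be the largest number with the following property: for every finite alphabet $\Sigma$ and every partition of $\Sigma^t$ into $c$ parts, some part has a projection onto $s$ coordinates of density at least $v(t,s,c)$. Some part has density at least $1/c$, so Shearer's lemma gives $v(t,s,c)\ge c^{-s/t}$. This is tight when $c$ is a perfect $t$'th power, but that requires exponentially many parts. Kopparty and Vishvajeet proved that $v(3,2,2)=3/4$, and highlighted the case $c=\mathrm{poly}(t)$ as an open direction.

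The same quantity describes one-round collective sampling. Each of $t$ players sends a message from $\Sigma$, and the messages determine one of $c$ outcomes. There are $s$ honest players, whose messages are uniform. The other players form a coalition, fixed in advance, and choose their messages after seeing the honest ones. The density of a projection is the probability with which the coalition can force the corresponding outcome. So $v(t,s,c)$ is the best guarantee that a one-round protocol can offer when message length is unrestricted.

\subsection{Overview of results}

We determine $v(t,s,c)$ up to a factor $t^{o(1)}$ for polynomially many parts and coalitions of linear size.

\medskip\noindent
{\bf Theorem A (Informal):} {\em If $c\le \mathrm{poly}(t)$ and $s\le(1-\Omega(1))t$, then}
$$v(t,s,c)=t^{o(1)}\cdot\min\left(1,\frac tc\right)^{s/t}.$$

Below the transition at $c\approx t$, the coalition has complete control.

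\medskip\noindent
{\bf Theorem B (Informal):} {\em For every $f:\Sigma^t\to[c]$ with $c\le t^{1-\eps}$, some coalition of $o(t)$ players can force some outcome with probability $1-o(1)$. For $c=t\ln^2t$, there is an $f$ for which no coalition of $0.99t$ players can force any outcome with probability more than $o(1)$.}

\medskip
The upper bounds come from a cover of the cube by random boxes, and are easy. The lower bounds both follow from one statement about covers.

\medskip\noindent
{\bf Theorem C (Informal):} {\em Cover $\Sigma^t$ by $\mathrm{poly}(t)$ sets, and hide a small constant fraction of the coordinates of a random point. Unless some set has an almost full projection, the visible coordinates are consistent with $t^{1-o(1)}$ of the sets on average.}

\medskip
The reason is easy to see for boxes in which every coordinate forbids a few letters. Each hidden coordinate can then veto one box, and a cover must survive all the vetoes. For general sets, the coordinates that can cast a veto may depend on the point in a complicated way, while the coalition has to be fixed. Most of the paper is spent on removing this dependence.

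\subsection{Seedless multimergers}

A $t$-part $s$-where random source is a tuple of $t$ random variables, some unknown $s$ of which are jointly uniform. Theorems A and B say how much a seedless device can do with such a source when its output is short. With up to $(1-\eps)\log_2t$ output bits it can do nothing: on some source its output is almost constant. After the first $\log_2 t$ bits, each further output bit can carry $s/t$ bits of min-entropy, and no more. See Corollary~\ref{cor:merger}.

\subsection{Related work}

Influential coalitions go back to the KKL and BKKKL theorems~\cite{KKL,BKKKL} and to the resilient functions of Ajtai and Linial~\cite{AL}. Friedgut~\cite{Fri04} conjectured that over any alphabet, $o(t)$ players can force one of two outcomes. Filmus, Hambardzumyan, Hatami, Hatami and Zuckerman~\cite{FHHHZ} proved this for arbitrary product measures on $\{0,1\}^t$.

The closest earlier work is the resolution of the conjecture by Chattopadhyay and Gurumukhani~\cite{CG}, with coalitions of size $O(t/\sqrt{\log t})$; see also Friedgut~\cite{Fri26}. That theorem cannot be applied to the bits of an outcome one at a time when $c=t^{\Omega(1)}$, since the coalition would exceed $t$. We do not use it, and we do not improve its coalition size for $c=2$. What is new here is the range of $c$ and the exact exponent. Bourgain, Kahn and Kalai~\cite{BKK} study coalitions for sparse subsets of the Boolean cube. Seedless condensers for $s$-where random sources, under the name NOSF sources, are studied in~\cite{CGR}.

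Our argument borrows several ideas.
\begin{itemize}
\item The box cover is in the spirit of the committee-selection steps of Russell and Zuckerman~\cite{RZ} and Feige~\cite{Feige}.
\item Guards play the role that maximal families of disjoint sensitive blocks play in~\cite{Nisan}.
\item Lemma~\ref{lem:leveld} is a known consequence of global hypercontractivity~\cite{KLLM}, going back to Bourgain~\cite{Bou}.
\item The decomposition in Section~\ref{sec:decomp} is modelled on Austin's use of dual total correlation~\cite{Austin}.
\item The decision tree in Section~\ref{sec:main} is that of Jones's regularity lemma~\cite{Jones}, and the coupling in Section~\ref{sec:end} is a variant of Marton's~\cite{Marton}.
\end{itemize}

\subsection{Organization}

Section~\ref{sec:defs} has definitions and standard tools. Section~\ref{sec:simple} gives the box cover, states the dichotomy (Theorem~\ref{thm:dich}), and derives the lower bound from it. Section~\ref{sec:dich} proves the dichotomy, apart from one proposition, which is proved in Section~\ref{sec:sparse}. Section~\ref{sec:cons} returns to multimergers and to the solid cube.

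\section{Projections and Product Spaces}\label{sec:defs}

\subsection{Projections}

\begin{definition}[Projection density]
For $A\subseteq\Sigma^t$ and $U\subseteq[t]$, let $\pr_U(A)$ be the fraction of strings in $\Sigma^U$ that extend to a point of $A$.
\end{definition}

We use Shearer's lemma~\cite{CGFS} in the following form. If $\pr_S(A)\le v$ for all sets $S$ of size $s$, then $\pr_U(A)\le v^{|U|/s}$ whenever $|U|\ge s$.

\paragraph{Note on the definitions} Our lower bounds hold for covers, and hence for partitions. Conversely, a cover can be shrunk to a partition without enlarging any projection. Parts may be empty. Throughout, $L=\ln t$, and ``for large $t$'' and $O(\cdot)$ never depend on $\Sigma$.

\subsection{Divergence}

When a product measure $P$ is understood, $D(v\mid o)$ denotes the expected Kullback--Leibler divergence from $P$ of the conditional law of the random string $v$ given $o$. We use the following standard facts.
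\begin{itemize}
\item $D(v,o)=D(o)+D(v\mid o)$, and $D(v\mid o,Y)=D(v\mid o)+I(v;Y\mid o)$.
\item (Han's inequality.) If $v$ is divided into blocks, then $D(v\mid o)$ is at most the sum, over the blocks, of the divergence of that block given $o$ and all the other blocks.
\item If $\mu$ has divergence at most $D$ from $\mu'$, and $\mu'(\mathcal E)\le q<1$, then
\begin{equation}\label{eq:change}
\mu(\mathcal E)\le\frac{D+\ln2}{\ln(1/q)}.
\end{equation}
\end{itemize}

\subsection{Functions on product spaces}

A function on a finite product probability space has an orthogonal Efron--Stein decomposition $\psi=\sum_S\psi^{=S}$. We write
$$\Stab_\delta(\psi)=\sum_S(1-\delta)^{|S|}\|\psi^{=S}\|_2^2=\E[\psi(v)\psi(v')],$$
where $v'$ is obtained from $v$ by resampling each coordinate with probability $\delta$.

\begin{lemma}[Level-$d$ inequality]\label{lem:leveld}
Let $\psi$ take values in $[0,1]$. Suppose that every restriction of $\psi$ obtained by fixing at most $d$ coordinates has mean at most $q$. Then $\sum_{|S|\le d}\|\psi^{=S}\|_2^2\le11^{d+1}q^{1/3}\,\E\psi$.
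\end{lemma}
\begin{proof}
Fix $k\le d$ and let $g=\sum_{|S|=k}\psi^{=S}$. In this proof $S$ and $T$ range over sets of size $k$. Let $\sigma_i$ be independent random signs. The symmetrization theorem~\cite[Theorem~10.42]{OD} gives $\|g\|_4\le2^k\|\sum_S\psi^{=S}\prod_{i\in S}\sigma_i\|_4$. Bonami's lemma~\cite[Chapter~9]{OD} says that a degree-$k$ polynomial $f$ in random signs has $\E f^4\le9^k(\E f^2)^2$. Hence
$$\|g\|_4^4\le144^k\sum_{S,T}\E\left[(\psi^{=S})^2(\psi^{=T})^2\right]\le144^k\sum_I\E\Big[\Big(\sum_{S\supseteq I}\E[(\psi^{=S})^2\mid x_I]\Big)^2\Big],$$
where we grouped the terms by $I=S\cap T$.

Fix $x_I$. By orthogonality, the inner sum is at most the squared norm of $\sum_{I'\subseteq I}(-1)^{|I'|}\E_{I'}\psi$, where $\E_{I'}$ averages over the coordinates in $I'$. Each summand is $[0,1]$-valued with mean at most $q$, so this squared norm is at most $4^kq$. Each $S$ has $2^k$ subsets, so $\|g\|_4^4\le1152^kq\|g\|_2^2$.

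H\"older's inequality gives $\|g\|_2^2=\langle g,\psi\rangle\le\|g\|_4(\E\psi)^{3/4}$. Therefore $\|g\|_2^2\le11^kq^{1/3}\E\psi$. Now sum over $k$.
\end{proof}

\section{Simple results about partitions}\label{sec:simple}

\subsection{Partitions with small projections exist}

\begin{theorem}\label{thm:upper}
Let $q\ge t\ge4$ and $c\le2^t$. There is a partition of $[q]^t$ into $c$ parts in which, for every $s$, every $s$-dimensional projection of every part has density at most $(16\,t\ln q/c)^{s/t}$.
\end{theorem}
\begin{proof}
We may assume $c>t\ln q$. Let $\mu_\ell=(1-\ell/q)^t$, and take the largest $\ell\le q$ with $\mu_\ell>t\ln q/c$. Since $c\le 2^t$ we have $\ell<q/2$. So $\mu_{\ell+1}/\mu_\ell\ge(1-2/t)^t\ge1/16$, and $\mu_\ell\le16\,t\ln q/c$.

Choose $c$ boxes independently, each by forbidding a random set of $\ell$ letters in every coordinate. The expected number of uncovered points is at most $q^te^{-c\mu_\ell}<1$, so some choice is a cover. Every $s$-dimensional projection of every box has density $\mu_\ell^{s/t}$.
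\end{proof}

\subsection{From overlaps to projections}

Here is the formal version of Theorem C.

\begin{theorem}\label{thm:dich}
Let $\alpha,\eps\in(0,1)$, $\lambda\ge1$ and $0<\varphi\le\alpha/2$, and let $t$ be large. Let $A_1,\dots,A_c$ cover $\Sigma^t$, where $c\le t^\lambda$. Let $U\subseteq[t]$ omit each coordinate independently with probability $\varphi$. Then at least one of the following holds.
\begin{enumerate}
\item $\pr_{S}(A_j)\ge1-\eps$ for some $j$ and some $S$ with $|S|\ge(1-\alpha)t$.
\item $\sum_j\E_U[\pr_U(A_j)]\ge t^{1-\eps}$.
\end{enumerate}
\end{theorem}

It implies a lower bound that matches Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:lower}
Let $\alpha,\eps\in(0,1)$ and $\lambda\ge1$. For large $t$, all $c\le t^\lambda$ and all $1\le s\le(1-\alpha)t$,
$$v(t,s,c)\ \ge\ \min\left\{1-\eps,\ \left(t^{1-\eps}/c\right)^{s/t}\right\}.$$
\end{theorem}
\begin{proof}
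Suppose that all $s$-dimensional projections of a partition have density at most $v<1-\eps$. Apply Theorem~\ref{thm:dich} with $\eps/2$ in place of $\eps$ and with $\varphi=\min(\alpha/2,\eps/(12\lambda))$. The first alternative fails, since projecting onto fewer coordinates cannot decrease the density.

With probability $1-e^{-\Omega(t)}$ we have $|U|\ge(1-2\varphi)t\ge s$. So the second alternative and Shearer's lemma give
$$v^{(1-2\varphi)t/s}\ \ge\ t^{1-\eps/2}/(2c)\ \ge\ t^{-\lambda}.$$
Hence $v^{t/s}\ge t^{-3\varphi\lambda}\cdot t^{1-\eps/2}/(2c)\ge t^{1-\eps}/c$.
\end{proof}

Theorems A and B follow from Theorems~\ref{thm:upper} and~\ref{thm:lower}. For the $o(\cdot)$ terms, let the parameters tend to $0$ slowly enough.

\section{Covers with small overlap have a large projection}\label{sec:dich}

In this section we prove Theorem~\ref{thm:dich}.

Suppose that a typical partial string is consistent with at most $t^{1-\eps}$ of the sets. They cannot all be vetoed by small disjoint groups of hidden coordinates. So for one of them, all the small vetoes pass through a sublinear set of coordinates, which we call a guard. The guard depends on the partial string, and the set may have density only $1/\mathrm{poly}(t)$. We encode this situation in a weight function. We then use a fixed coalition to raise the density twice: first to $t^{-\gamma}$ for a tiny $\gamma$, and then to $1-o(1)$.

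\subsection{Guarded functions}

Let $\Omega=\Sigma\cup\{\circ,*\}$. Both new symbols mean ``unspecified''. A coordinate marked $\circ$ is open to vetoes, and a coordinate marked $*$ belongs to the coalition. We write $x^{M\to a}$ for $x$ with the coordinates in $M$ overwritten by $a$.

Let $p_\theta$ be the distribution on $\Omega$ that gives $*$ with probability $\theta$, gives $\circ$ with probability $(1-\theta)\varphi$, and otherwise gives a uniform letter of $\Sigma$. We also write $p_\theta$ for its product on $\Omega^t$.

\begin{definition}[Guarded function]
A function $F:\Omega^t\to(0,1]$ is {\em $\eps$-guarded} if the following hold.
\begin{enumerate}
\item[(G1)] $F(x^{i\to*})\ge F(x)$ for all $x$ and $i$.
\item[(G2)] Let $M_1,\dots,M_n$ be disjoint sets of size at most $L$ on which $x$ equals $\circ$, and let $x_l$ agree with $x$ outside $M_l$. Then $\sum_l|F(x_l)-F(x)|\le t^{1-\eps}F(x)$.
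\end{enumerate}
\end{definition}

If $F$ is $\eps$-guarded, then so is $x\mapsto F(x^{J\to*})$ for every $J$.

Fix $A\subseteq\Sigma^t$. Call $x\in\Omega^t$ {\em alive} if some point of $A$ agrees with all the $\Sigma$-letters of $x$, and {\em dead} otherwise. A {\em veto} for $x$ is a set of $\circ$-coordinates that can be filled with letters of $\Sigma$ so as to make $x$ dead. Given $0<\eps\le1/4$, put $h=4t^{1-4\eps}$, $r=t^{2\eps}$ and $\zeta=t^{-3\eps/2}$. Define
$$\dep_A(x)=\max_{H\subseteq[t]}\Big(\min\big\{r,\ \text{least size of a veto for $x$ disjoint from $H$}\big\}-|H|/h\Big).$$
Then $0\le\dep_A\le r$, and dead strings have depth $0$. A maximizing $H$ is called a {\em guard}. It has size at most $hr$.

\begin{lemma}[Depth is guarded]\label{lem:guarded}
For large $t$ and every $r'$, the function $F=\exp(\zeta\min\{0,\dep_A-r'\})$ is $\eps$-guarded.
\end{lemma}
\begin{proof}
Every veto for $x^{i\to*}$ is a veto for $x$, which gives (G1).

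Let $M$ be a set of $\circ$-coordinates of $x$, and let $x'$ agree with $x$ outside $M$. Adding $M$ to a guard of $x^{M\to*}$ shows that
$$\dep_A(x')\le\dep_A(x^{M\to*})\le\dep_A(x)+|M|.$$
If $M'$ is a veto for $x'$, then $M\cup M'$ is a veto for $x$. So if $M$ avoids a guard $H$ of $x$, then also $\dep_A(x')\ge\dep_A(x)-|M|$.

In (G2), a set $M_l$ that avoids $H$ therefore contributes at most $2\zeta LF(x)$. Each of the at most $hr$ other sets contributes at most $F(x)$. Finally, $2\zeta Lt+hr\le t^{1-\eps}$.
\end{proof}

\begin{lemma}[Covers contain deep sets]\label{lem:deep}
Let $A_1,\dots,A_c$ cover $\Sigma^t$. If $x$ is alive for at most $h/2$ of the sets, then $\dep_{A_j}(x)\ge r/2$ for some $j$.
\end{lemma}
\begin{proof}
Suppose not. Then for every $j$ and every $H$ of size at most $hr/2$, the string $x$ has a veto for $A_j$ that avoids $H$ and has size less than $r$. So we can greedily choose disjoint vetoes for all the sets for which $x$ is alive. Fill them in, and complete $x$ arbitrarily. The resulting point lies in no $A_j$.
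\end{proof}

\subsection{The structure of guarded functions}

We need one more symbol, $\bot$, meaning ``hidden''. Let $\Ob=\Omega\cup\{\bot\}$. Given $\theta$, extend $F$ to $\Ob^t$ by averaging over independent $p_\theta$-values in the hidden coordinates. Properties (G1) and (G2) persist under this averaging.

Let $P=P_{\theta,\tau}$ be the product measure in which each coordinate is $\bot$ with probability $1-\tau$, and otherwise has law $p_\theta$. We always have $\theta\le1/4$ and $\tau\ge3/4$, so $\circ$ has probability at least $\varphi/2$. We write $\E_a$ for an average over a letter $a\sim p_\theta$. Define
$$\osc_j(w)=1-\min_{a\in\Omega}F(w^{j\to a})/F(w^{j\to*})\in[0,1].$$

The next lemma is the only place where (G2) is used. It concerns a family of functions $\psi_{j,a}:\Ob^I\to[0,1]$, where $I\subseteq[t]$, $j\in I$ and $a\in\Omega$. Think of $\psi_{j,a}(v)$ as evidence that coordinate $j$ matters. With respect to $P$, define the mass, the stability and the influences of the family by
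$$\Ms=\sum_j\E_a\E\psi_{j,a},\qquad\St=\sum_j\E_a\Stab_\delta(\psi_{j,a}),$$
$$\Inf_i=\E_a\E\psi_{i,a}+\sum_j\E_a\sum_{S\ni i}(1-\delta)^{|S|}\|\psi_{j,a}^{=S}\|_2^2.$$

\begin{lemma}[Stable families have an influential coordinate]\label{lem:inf}
For all $\eps,\delta,\varphi$ there is $\gamma_0>0$ such that the following holds for $0<\gamma\le\gamma_0$ and large $t$. Let $F$ be $\eps$-guarded, and let $o$ be any random element of $\Ob^{[t]\setminus I}$. Suppose that $\psi_{j,a}(v)\le t^\gamma\,\E_o\,\osc_j(v,o)$ for all $j,a,v$. Then
$$\St\le t^{-4\gamma}\,\Ms+t^{1-\eps/2}\max_i\Inf_i.$$
\end{lemma}
\begin{proof}
Let $d=\lceil5\gamma L/\delta\rceil$ and $q=(11^{-d-1}t^{-5\gamma})^3$. For small $\gamma$ we have $d+1\le L$. Call $M=S\cup\{j\}$ {\em active} if $|S|\le d$ and $\E[\psi_{j,a}\mid v_S=y]\ge q$ for some $a$ and $y$. Let $M_1,\dots,M_n$ be a maximal disjoint family of active sets, with witnesses $S_l,j_l,y_l$. Let $W$ be their union.

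We first bound $n$. Let $w=(v,o)$, where $v\sim P$ is independent of $o$. Let $w_l$ be $w$ with $y_l$ written on $S_l$. Then $\E\,\osc_{j_l}(w_l)\ge qt^{-\gamma}$. Since $\osc_{j_l}(w_l)$ does not depend on the restriction of $w$ to $M_l$,
$$\E\sum_l\mathbf 1[w\text{ equals $\circ$ on }M_l]\,\osc_{j_l}(w_l)\ \ge\ n(\varphi/2)^{d+1}qt^{-\gamma}.$$
On the other hand, $\osc_{j_l}(w_l)=1-F(w_l')/F(w_l'')$ for two strings that agree with $w$ outside $M_l$. By considering whether $F(w_l'')\ge F(w)/2$, we see that this is at most
$$2\big(|F(w_l')-F(w)|+|F(w_l'')-F(w)|\big)/F(w).$$
So by (G2), the sum above is always at most $4t^{1-\eps}$. Hence $|W|\le(d+1)n\le t^{1-\eps/2}$ if $\gamma_0$ is small enough.

For $j\notin W$, let $\psi'_{j,a}$ be $\psi_{j,a}$ averaged over the coordinates in $W$. By maximality, all its restrictions on at most $d$ coordinates have mean less than $q$. Lemma~\ref{lem:leveld} and the bound $(1-\delta)^d\le t^{-5\gamma}$ give $\Stab_\delta(\psi'_{j,a})\le2t^{-5\gamma}\E\psi_{j,a}$.

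The rest of $\St$ comes from terms with $j\in W$ or $S\cap W\ne\emptyset$. These total at most $\sum_{i\in W}\Inf_i$.
\end{proof}

\subsection{Raising the density}

In both propositions, $\eps$, $\varphi$ and $\beta\le1/50$ are fixed and $t$ is large. The first one is the main step, and is proved in Section~\ref{sec:sparse}.

\begin{proposition}[Sparse step]\label{prop:sparse}
Fix $\lambda\ge1$ and $\eta>0$. Let $F$ be $\eps$-guarded, with $\E_{p_0}F\ge t^{-\lambda}$. Then there is $J$ with $|J|\le5\beta t$ such that
$$\Pr_{x\sim p_{5\beta}}\left[F(x^{J\to*})\ge t^{-\lambda-2}\right]\ge t^{-\eta}.$$
\end{proposition}

\begin{proposition}[Dense step]\label{prop:dense}
There is $\gamma=\gamma(\eps,\beta,\varphi)>0$ with the following property. If $F$ is $\eps$-guarded and $\E_{p_{5\beta}}F\ge t^{-\gamma}$, then there is $J$ with $|J|\le\beta t$ such that
$$\Pr_{x\sim p_{6\beta}}\left[F(x^{J\to*})\ge t^{-\gamma}/2\right]\ge1-o(1).$$
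\end{proposition}
\begin{proof}
Take $\theta=5\beta$, $\delta=\beta$ and $\gamma=\min(\gamma_0,\eps/8)$. Choose $J$ to maximize $\E F(x^{J\to*})-|J|/(\beta t)$, and let $G(x)=F(x^{J\to*})$. Then $|J|\le\beta t$ and $\E G\ge t^{-\gamma}$. Moreover, for every $i$,
$$\sum_{S\ni i}\|G^{=S}\|_2^2\le\E\left[(G(x^{i\to*})-G(x))^2\right]\le\E\left[G(x^{i\to*})-G(x)\right]\le\frac1{\beta t}.$$

Apply Lemma~\ref{lem:inf} to $G$, with $I=[t]$, $\tau=1$ and $\psi_{j,a}(x)=G(x^{j\to*})-G(x^{j\to a})\le\osc_j(x)$. We have $\Ms\le1/\beta$. The function $G^{=S\cup j}$ has mean zero in coordinate $j$, and $*$ has probability at least $\beta$. So for $j\notin S$,
$$\|G^{=S\cup j}\|_2^2\le\E_a\|\psi_{j,a}^{=S}\|_2^2\le(1+1/\beta)\|G^{=S\cup j}\|_2^2.$$
The left inequality gives $\St\ge\Stab_\beta(G)-(\E G)^2$. The right one gives $\Inf_i=O(1/t)$, because $k(1-\beta)^{k-1}$ is bounded in $k$. Therefore $\Stab_\beta(G)-(\E G)^2=O(t^{-4\gamma})$.

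This difference is the variance of $G(w)$ for $w\sim P_{\theta,1-\beta}$. By Chebyshev's inequality, $G(w)\ge t^{-\gamma}/2$ with probability $1-O(t^{-2\gamma})$. Now replace each $\bot$ by $*$ and use (G1).
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Suppose that the second alternative fails. Define depth with the parameter $\eps/4$, so that $h=4t^{1-\eps}$, and let $\beta=\alpha/50$.

A string $x\sim p_0$ is alive for fewer than $t^{1-\eps}$ sets on average. So with probability at least $1/2$ it is alive for at most $h/2$ sets. By Lemma~\ref{lem:deep}, some $A=A_j$ has $\Pr[\dep_A(x)\ge r/2]\ge1/(2c)\ge t^{-\lambda-1}$.

Let $\gamma$ be given by Proposition~\ref{prop:dense}. Apply Proposition~\ref{prop:sparse} to $\exp(\zeta\min\{0,\dep_A-r/2\})$, with $\eta=\gamma$ and with $\lambda+1$ in place of $\lambda$. Since $\zeta r$ is a positive power of $t$, we get a set $J$ with
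$$\Pr_{x\sim p_{5\beta}}[\dep_A(x^{J\to*})\ge r/4]\ge t^{-\gamma}.$$
Next apply Proposition~\ref{prop:dense} to $\exp(\zeta\min\{0,\dep_A(x^{J\to*})-r/4\})$. We get a set $J'$ such that, for $x\sim p_{6\beta}$, the string $x^{J\cup J'\to*}$ has positive depth with probability $1-o(1)$. In particular it is alive.

Let $S$ be the set of coordinates in which this string has a letter of $\Sigma$. With probability $1-o(1)$ we have $|S|\ge(1-13\beta-\varphi)t\ge(1-\alpha)t$. Given $S$, the letters on $S$ are uniform. So some such $S$ has $\pr_S(A)\ge1-o(1)$.
\end{proof}

\section{From sparse to dense}\label{sec:sparse}

We now prove Proposition~\ref{prop:sparse}.

Tilt the product measure by $F$. We will write the tilted measure as a mixture of components, each with a small set $J$ of pinned coordinates, chosen to minimize a potential. If the coordinates that matter to $F$ lie mostly in $J$, then a typical component is close to the product measure outside $J$, and we are done.

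Suppose instead that many of them lie outside $J$, and sample one. Minimality will show that, within a component, it is nearly determined by a small fraction of the string, on which the component is almost uniform. There Lemma~\ref{lem:inf} applies, and it yields a shallow decision tree that finds the sampled coordinate. Pinning along this tree lowers the potential, which is a contradiction.

Put $\omega=\eta\beta^4/1000$ and $C_0=6\lambda/\beta^2$. We will choose further constants in the order $\xi$, then $k$ and $\delta$, then $\gamma$, then $b$. The notation $O(\cdot)$ and $\Omega(\cdot)$ may depend on all of them.

\subsection{Posteriors and their stability}

The function $Z(\theta)=\E_{p_\theta}F$ is nondecreasing, with values in $[t^{-\lambda},1]$. So we can fix $\theta\in[\beta,2\beta]$ with $Z'(\theta)/Z(\theta)\le\lambda L/\beta$. Write $p=p_\theta$ and $Z=Z(\theta)$, and let $X$ have density $F/Z$ with respect to $p$.

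Let $X_U$ denote $X$ with the coordinates outside $U$ hidden, and write $w^{-M}=w^{M\to\bot}$. Define
$$\rho_{j,a}(w)=\frac{F(w^{j\to a})}{F(w^{j\to\bot})}-1.$$
This does not depend on $w_j$. By (G1), $|\rho_{j,a}|\le\osc_j/\beta\le1/\beta$. Also
$$(1+\rho_{j,a}(X_U))\,p(a)=\Pr[X_j=a\mid X_{U\setminus j}],$$
so $\rho_{j,a}(X_U)$ is a martingale as $U$ grows.

A {\em pair} at $w$ is a pair $(j,a)$ with $w_j=\bot$. Its {\em weight} is $p(a)$ and its {\em energy} is $p(a)\rho_{j,a}(w)^2$. A {\em $y$-random set} contains each coordinate independently with probability $y$.

\begin{lemma}\label{lem:post}
\begin{enumerate}
\item[(a)] For every $U$, we have $\sum_j\E\E_a|\rho_{j,a}(X_U)|\le2\lambda L/\beta$ and $\sum_j\E\E_a\rho_{j,a}(X_U)^2\le C_0L/3$.
\item[(b)] The total energy of the pairs at $w$ is at most $(2/\beta)\ln(1/F(w))$.
\item[(c)] Let $C_1=4C_0/\beta$ and $\delta,1/b\in(0,1/2]$. There is $\tau\in[1-2\beta,1-\beta]$ with the following property. Let $w=X_U$ for a $\tau$-random $U$, let $y\in\{0,\delta,1/b\}$, and let $R$ be an independent $y$-random set. Then
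$$\sum_j\E\E_a\big(\rho_{j,a}(w)-\rho_{j,a}(w^{-R})\big)^2\le C_1yL,\qquad
\sum_{i,j}\E\E_a\big(\rho_{j,a}(w^{-R})-\rho_{j,a}(w^{-(R\cup i)})\big)^2\le C_1L.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(a) As a function of $a$, the quantity $\rho_{j,a}$ has mean zero and is largest at $*$. So $\E_a|\rho_{j,a}|\le2\rho_{j,*}$. Moreover,
$$\sum_j\E\rho_{j,*}(X_U)=\frac1Z\sum_j\E_p[F(x^{j\to*})-F(x)]=(1-\theta)Z'(\theta)/Z.$$
This gives the first bound. The second follows since $|\rho|\le1/\beta$.

(b) Given $w$, the hidden coordinates have joint density at most $1/F(w)$ with respect to $p$. So the divergences of their marginals sum to at most $\ln(1/F(w))$. A density $f\le1/\beta$ has divergence at least $(\beta/2)\E(f-1)^2$.

(c) Let $Q(\tau)=\sum_j\E\E_a\rho_{j,a}(X_U)^2$ for a $\tau$-random $U$. This is a nondecreasing polynomial with values in $[0,C_0L/3]$. Put $\tau'=(1-y)\tau$. By orthogonality of martingale increments, the two sums equal $Q(\tau)-Q(\tau')$ and $\tau'Q'(\tau')$. For uniform $\tau\in[1-2\beta,1-\beta]$, their means are at most $2yQ(1)/\beta$ and $2Q(1)/\beta$. Apply Markov's inequality to the five nontrivial conditions.
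\end{proof}

From now on $w=X_U$ for a $\tau$-random $U$, and $P=P_{\theta,\tau}$. The law $\nu$ of $w$ has density $F/Z$ with respect to $P$. In particular,
\begin{equation}\label{eq:tail}
\nu[F(w)<t^{-\lambda-2}]\le t^{-2}.
\end{equation}

We will partition $[t]$ into $b$ blocks. Let $R$ be a $\delta$-random set. For a union $V$ of $k$ blocks, define
$$\ell^V_{j,a}(w)=\min\Big\{|\rho_{j,a}(w)|,\ \ \E_R|\rho_{j,a}(w^{-R})|,\ \min_{\text{blocks }B\not\subseteq V}|\rho_{j,a}(w^{-B})|\Big\},$$
$$\chi^V_{j,a}(w)=\mathbf 1[j\in V,\ w_j=\bot]\cdot\min\big\{1,\ (\ell^V_{j,a}(w)/\xi-1)_+\big\}.$$
We regard $\chi^V(w)$ as a vector, with $\|\chi^V\|^2=\sum_j\E_a(\chi^V_{j,a})^2$. Note that $\chi^V_{j,a}\le|\rho_{j,a}|/\xi$. A pair is {\em steady} if $\chi^V_{j,a}(w)=1$ for some $V$.

\begin{lemma}[Most of the energy is steady]\label{lem:steady}
There are $\xi,k,\delta$, depending only on $\lambda,\beta,\omega$, with the following property. For every fixed $b>k$ and large $t$, there is a partition into $b$ blocks of size at most $2t/b$ such that:
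\begin{enumerate}
\item[(a)] the expected total energy of the unsteady pairs is at most $\omega L$;
\item[(b)] for every $V$, we have $\sum_i\E_\nu\|\chi^V(w)-\chi^V(w^{-i})\|^2=O(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assign the coordinates to blocks independently and uniformly, so that each block is $(1/b)$-random. An unsteady pair satisfies at least one of the following:
\begin{itemize}
\item $|\rho_{j,a}(w)|<3\xi$;
\item $\E_R|\rho_{j,a}(w)-\rho_{j,a}(w^{-R})|>\xi$;
\item at least $k$ blocks $B$ have $|\rho_{j,a}(w)-\rho_{j,a}(w^{-B})|>\xi$.
\end{itemize}
By Lemma~\ref{lem:post}(a,c), the expected energy of such pairs is at most
$$\frac{6\xi\lambda L}\beta+\frac{C_1L}{\beta^2\xi^2}\left(\delta+\frac1k\right).$$
Choose $\xi$, and then $k$ and $\delta$, to make this at most $\omega L/4$.

For (b), the terms with $j=i$ total $O(L)$ by Lemma~\ref{lem:post}(a). For $j\ne i$, the squared change in $\chi^V_{j,a}$ on hiding $i$ is at most $\xi^{-2}$ times the sum of the squared changes in $\rho_{j,a}$ at $w$, at $w^{-R}$ (averaged over $R$), and at each $w^{-B}$. This bound does not depend on $V$, and its expected total is $O(L)$ by Lemma~\ref{lem:post}(c).

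By Markov's inequality and a Chernoff bound, some partition has all the required properties.
\end{proof}

Let $\gamma=\min(\gamma_0/2,\eps/30)$, where $\gamma_0=\gamma_0(\eps,\delta,\varphi)$ comes from Lemma~\ref{lem:inf}. Fix $b>k$ with $2C_0k/(\beta b)\le\gamma/20$, and fix $\tau$ and the blocks as above.

\subsection{The best decomposition}\label{sec:decomp}

A {\em component} is a pair $(J,\pi)$, where $\pi$ is a distribution on $\Ob^t$ under which $w_J$ is constant. Let $g=\sqrt{\pi/\nu}$. With divergences taken under $\pi$ and relative to $P$, define
\begin{align*}
\sA&=\sum_{i\notin J}\E_\nu\big(g(w)-g(w^{-i})\big)^2,&\sS&=\sum_{\text{blocks }B}D(w_{B\setminus J}\mid w_{[t]\setminus B}),\\
\sN&=\E_\pi[\text{total energy of the pairs $(j,a)$ with $j\notin J$}],&\sK&=D(w_{[t]\setminus J}).
\end{align*}
Han's inequality gives $\sS\ge\sK$. With $\kappa=C_0L/(\beta t)$, the {\em potential} of the component is
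$$\Phi=\frac{C_0}\omega\,\sA+(2\sS-\sK)+\sN+\kappa|J|.$$

The potential is continuous on the compact set of components. So by Carath\'eodory's theorem, among all ways of writing $\nu$ as a mixture of components there is a finite one of least average potential. Fix it. By minimality, {\em no component of this mixture can be split into a mixture of components of smaller average potential.}

The trivial decomposition $(\emptyset,\nu)$ has $\sA=0$. By Han's inequality and Lemma~\ref{lem:post}(a), it has $\sS,\sN\le C_0L/3$, and hence potential at most $C_0L$. So on average over our mixture,
\begin{equation}\label{eq:avg}
\E\,\sA\le\omega L,\qquad\E|J|\le\beta t.
\end{equation}

We will split components in two ways.

\paragraph{Pinning} Condition on the value of a coordinate $i\notin J$, and add $i$ to $J$. On average this does not increase $\sA$, since the terms for the other coordinates are just distributed among the new components. If $B$ is the block of $i$, then $\sS$ drops by $D(w_i\mid w_{[t]\setminus B})$, while $\sK$ drops by $D(w_i)$, which is no larger. So $2\sS-\sK$ does not increase. By iteration, the same is true for pinning along a decision tree.

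\paragraph{Observing} Let $u(w)$ be a unit vector with nonnegative entries. Condition on a random outcome $Y$ with $\Pr[Y=y\mid w]=u_y(w)^2$. The average of $\sN$ is unchanged. For unit vectors, $|gu-g'u'|^2=(g-g')^2+gg'|u-u'|^2$. So the average of $\sA$ increases by at most
\begin{equation}\label{eq:cost}
\sum_i\E_\nu\big[g(w)g(w^{-i})\,|u(w)-u(w^{-i})|^2\big].
\end{equation}
Merging outcomes can only decrease this cost.

\subsection{Most of the energy is pinned}\label{sec:main}

\begin{lemma}\label{lem:pinned}
On average over the mixture, $\E\,\sN\le3\omega L$.
\end{lemma}
\begin{proof}
Suppose not. We will find a component that can be improved.

\paragraph{Step 1: sampling a pair.}
For each $V$, let $u^V(w)$ be the unit vector proportional to the vector with entries $\sqrt{p(a)/L}\,\chi^V_{j,a}(w)$, for the outcomes $(j,a)$, and one more entry $1$, for a null outcome. Normalization is $1$-Lipschitz on vectors of norm at least $1$. So Lemma~\ref{lem:steady}(b) gives $\sum_i\E_\nu|u^V(w)-u^V(w^{-i})|^2=O(1)$. For every $w$, the average of $g(w)^2$ over the mixture is $1$. Hence, by Cauchy--Schwarz, the cost \eqref{eq:cost} of observing $u^V$ averages to $O(1)$.

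By \eqref{eq:tail}, the strings with $F(w)<t^{-\lambda-2}$ carry expected energy $o(1)$. At all other strings, Lemma~\ref{lem:post}(b) gives $\|\chi^V\|^2=O(L)$. By Lemma~\ref{lem:steady}(a), the steady pairs with $j\notin J$ at these strings have expected energy at least $\omega L$, and so expected weight $\Omega(L)$.

There are only $O(1)$ sets $V$. So for one of them, the event
$$\cG=\{\text{the outcome $Y$ is a pair $(j,a)$ with $j\notin J$}\}$$
has probability $\Omega(1)$. Fix this $V$, and merge all outcomes outside $\cG$ into the null outcome.

Let $n(w)=\sum_jp\{a:|\rho_{j,a}(w)|>\xi/2\}$. By Lemma~\ref{lem:post}(a) and Markov's inequality, we can fix a component $(J,\pi)$ in which $\Pr[\cG]=\Omega(1)$, the cost \eqref{eq:cost} is $O(1)$, and
\begin{equation}\label{eq:count}
\E_\pi\Big[n(w)+\E_R\,n(w^{-R})+\sum_Bn(w^{-B})\Big]=O(L).
\end{equation}
Let $I=V\setminus J$, and write $w=(v,o)$ with $v=w_I$. Until Step 4, probabilities and information quantities refer to $\pi$ conditioned on $\cG$, except that $\Pr[\cG]$ and $\Pr[\cG\mid w]$ are unconditioned. We have
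\begin{equation}\label{eq:emit}
\Pr[Y=(j,a)\mid w]\le\frac{p(a)}{L\Pr[\cG\mid w]}.
\end{equation}

\paragraph{Step 2: using minimality.}
Let $B$ be a block outside $V$. The sampled pair satisfies $|\rho_{j,a}(w^{-B})|>\xi$. So we can predict $Y$ from $w^{-B}$ by giving probability $p(a)/n(w^{-B})$ to each $(j,a)$ counted by $n(w^{-B})$. By \eqref{eq:emit}, Jensen's inequality and \eqref{eq:count},
\begin{equation}\label{eq:predict}
H(Y\mid w^{-B})-H(Y\mid w)\le\E\ln\frac{n(w^{-B})}{L\Pr[\cG\mid w]}\le\ln\frac{\E_\pi n(w^{-B})}{L\Pr[\cG]}=O(1).
\end{equation}
Here $\E_\pi$ is unconditioned. In other words, $I(Y;w_B\mid w_{[t]\setminus B})=O(1)$.

Now split $(J,\pi)$ by observing $Y$ and, when $\cG$ occurs, pinning all of $I$. Then $\sA$ increases by $O(1)$, the term $\sN$ does not increase, and $\kappa|J|$ increases by at most $\Pr[\cG]\kappa|V|$.

We follow $2\sS-\sK$ in two stages. Revealing whether $\cG$ occurs increases it by at most $2b\ln2$. On $\cG$, we then reveal $(Y,v)$. Let $\sS_V$ be the contribution to $\sS$ of the blocks in $V$ just before this, so that $\sS_V\ge D(v\mid o)$ by Han's inequality. The change in $\sS$ is $-\sS_V+O(1)$, by \eqref{eq:predict}. The change in $\sK$ is $I(Y,v;o)-D(v\mid o)$. So the change in $2\sS-\sK$ is at most $O(1)-D(v\mid o)-I(Y,v;o)$.

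The average potential cannot decrease, and $\Pr[\cG]=\Omega(1)$. Therefore
\begin{equation}\label{eq:key}
D(v\mid o)+I(Y,v;o)\le\kappa|V|+O(1)\le\gamma L/20+O(1).
\end{equation}

\paragraph{Step 3: a stable family.}
Let $\mathfrak m$ be the measure on triples $(v,j,a)$ given by $P(v)p(a)$, with counting measure on $j\in I$. Let $f$ be the density of $(v,Y)$ with respect to $\mathfrak m$. Let $o'$ be an independent copy of $o$, and put
$$q(v,j,a)=\Pr_{o'}\big[\,|\rho_{j,a}(v,o')|>\xi\text{ and }n(v,o')\le L^2\,\big],\qquad\cB=\{q\ge t^{-\gamma}\}\cap\{f\ge t^{-2\gamma}\}.$$
The set $\{q\ge t^{-\gamma}\}$ has $\mathfrak m$-measure at most $L^2t^\gamma$.

The event in the definition of $q$ holds for the true $(v,Y,o)$ with probability $1-o(1)$, by \eqref{eq:count}. So \eqref{eq:key} and \eqref{eq:change} give $\Pr[q(v,Y)<t^{-\gamma}]\le1/20+o(1)$. The part of $\{q\ge t^{-\gamma}\}$ on which $f<t^{-2\gamma}$ has probability at most $L^2t^{-\gamma}$. Thus $(v,Y)\in\cB$ with probability at least $19/20-o(1)$.

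Let $\psi_{j,a}(v)=\mathbf 1[(v,j,a)\in\cB]$. Since $|\rho_{j,a}|\le\osc_j/\beta$, for large $t$ we have
\begin{equation}\label{eq:fam}
\psi_{j,a}(v)\le t^{2\gamma}\,\E_{o'}\osc_j(v,o'),\qquad\Ms\le t^{2\gamma}.
\end{equation}
We claim that $\St\ge t^{-3\gamma}$.

The sampled pair has $\E_R|\rho_{j,a}(w^{-R})|>\xi$. So $|\rho_{j,a}(w^{-R})|>\xi/2$ with probability at least $\beta\xi/2$ over $R$. Given $(w,Y)$, sample $R$ conditioned on this event. Its conditional law has density $O(1)$ with respect to the $\delta$-random law. Hence $I(R;w,Y)=O(1)$, and the argument for \eqref{eq:predict} gives $H(Y\mid w^{-R})-H(Y\mid w)=O(1)$.

Write $v_R$ and $v_{-R}$ for the parts of $v$ inside and outside $R$. Then
\begin{align*}
D(v_R\mid v_{-R},Y,R)&\le D(v_R\mid v_{-R},o,R)+I(Y;v_R\mid v_{-R},o,R)\\
&\le D(v\mid o)+O(1)\ \le\ \gamma L/20+O(1).
\end{align*}
Let $\sigma(v,Y,R)$ be the probability that $(v',Y)\in\cB$, where $v'$ is $v$ with $v_R$ resampled from $P$. By \eqref{eq:change}, the event that $(v,Y)\in\cB$ and $\sigma<t^{-\gamma}$ has probability at most $1/20+o(1)$.

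Similarly, since $D(v)\le D(v\mid o)$, the density of $v$ with respect to $P$ exceeds $t^\gamma$ with probability at most $1/20+o(1)$. Finally, $\Pr[\cG\mid w]<\Pr[\cG]/2$ with probability at most $1/2$.

So with probability at least $1/4$ we have $(v,Y)\in\cB$ and $\sigma\ge t^{-\gamma}$, and neither of the last two events occurs. On this event, by \eqref{eq:emit}, the law of $(v,Y,R)$ has density $O(t^\gamma)$ with respect to the product of $\mathfrak m$ and the $\delta$-random law. Under that product, the set $\{(v,Y)\in\cB,\ \sigma\ge t^{-\gamma}\}$ therefore has measure $\Omega(t^{-\gamma})$. Now $\St$ is the integral of $\mathbf 1_\cB\,\sigma$ under the same product, so $\St=\Omega(t^{-2\gamma})$. This proves the claim.

\paragraph{Step 4: a decision tree that finds the pair.}
Build a decision tree on $v$ as follows. At each node, consider the family of restricted functions $\psi_{j,a}$ with $j$ not yet queried, and query a coordinate of largest influence for this family. Let $\Psi$ be the stability of this family, plus twice the mass of the restricted functions $\psi_{j,a}$ with $j$ already queried. Take expectations over $v\sim P$.

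Querying $i$ raises the expected stability of each function $\psi$ by at least $\delta\sum_{S\ni i}(1-\delta)^{|S|}\|\psi^{=S}\|_2^2$. For the functions with $j=i$, it replaces their stability by twice their mass, and stability is at most mass. So it raises $\Psi$ by at least $(\delta/2)\Inf_i$ in expectation. Also $\E\Psi\le2\,\Ms$ at every depth.

Let $T=\lceil t^{1-\eps/4}\rceil$. It follows that at some depth at most $T$ we have $\E\max_i\Inf_i\le4\,\Ms/(\delta T)$. Stop the tree there. By \eqref{eq:fam}, Lemma~\ref{lem:inf} applies at every leaf with parameter $2\gamma$, treating the queried values as part of $o'$. So the expected stability of the family at a leaf is at most
$$t^{-8\gamma}t^{2\gamma}+O(t^{2\gamma-\eps/4})=o(t^{-3\gamma}).$$
But $\E\Psi\ge\St\ge t^{-3\gamma}$. Hence the triples $(v,j,a)\in\cB$ for which the tree queries $j$ on input $v$ have $\mathfrak m$-measure at least $t^{-3\gamma}/3$.

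Since $f\ge t^{-2\gamma}$ on $\cB$, the tree queries the sampled coordinate with probability at least $t^{-5\gamma}/3$, given $\cG$. Without conditioning on $\cG$, a pair is sampled with probability at most its energy divided by $\xi^2L$. So under $\pi$, the pairs at the queried coordinates have expected energy $\Omega(Lt^{-5\gamma})$.

Now split the original component $(J,\pi)$ by pinning along this tree. This lowers $\sN$ by $\Omega(Lt^{-5\gamma})$. It raises $\kappa|J|$ by at most $\kappa T=O(Lt^{-\eps/4})$, and does not raise the other terms. Since $5\gamma<\eps/4$, the average potential decreases. This contradicts minimality.
\end{proof}

\subsection{From a component to a dense set}\label{sec:end}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
By \eqref{eq:tail}, \eqref{eq:avg}, Lemma~\ref{lem:pinned} and Markov's inequality, some component $(J,\pi)$ has
$$\sA\le5\omega L,\qquad\sN\le15\omega L,\qquad|J|\le5\beta t,\qquad\pi[F(w)\ge t^{-\lambda-2}]\ge1/2.$$

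Let $G^2$ be the density of $\pi$ with respect to $P$ on the coordinates outside $J$. Then $G$ is proportional to $g\sqrt F$. We have
$$(g\sqrt F)(w)-(g\sqrt F)(w^{-i})=\sqrt{F(w)}\,\big(g(w)-g(w^{-i})\big)+g(w^{-i})\Big(\sqrt{F(w)}-\sqrt{F(w^{-i})}\Big).$$
Using $|\sqrt{1+\rho}-1|\le|\rho|$, we get
$$\sum_{i\notin J}\E_P\big(G(w)-G(w^{-i})\big)^2\le2\sA+\frac{2\sN}{1-\tau}\le\frac{40\omega L}\beta.$$

For a one-coordinate density $f$ with respect to $P$, define its {\em shortfall} to be $\E_P(1-\beta-f)_+$. This is convex in $f$, and is at most $4\beta^{-2}\E_P(\sqrt f-1)^2$. If $f$ is the conditional density of $w_i$ given all the other coordinates, then
$$\E_\pi\E_P(\sqrt f-1)^2\le2\,\E_P\Var_i(G)\le2\,\E_P(G(w)-G(w^{-i}))^2.$$
Let $f_i$ be the conditional density of $w_i$ given only the earlier coordinates, and let $\Delta_i$ be its shortfall. By convexity, $\sum_{i\notin J}\E_\pi\Delta_i\le320\omega L/\beta^3$.

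Sample $w\sim\pi$. For each $i\notin J$, set $z_i=w_i$ with probability $\min\{1,(1-\beta)/f_i(w_i)\}$, and set $z_i=*$ otherwise. Let $P^+$ be the product measure whose coordinates are $*$ with probability $\beta$, and otherwise follow $P$. Given the earlier coordinates of $w$ and $z$, the law of $z_i$ is at most $1+\Delta_i/\beta$ times its law under $P^+$. So the divergence of $z$ from $P^+$ is at most $320\omega L/\beta^4$.

Put $*$ on $J$. By (G1), the resulting string $z$ has $F(z)\ge F(w)\ge t^{-\lambda-2}$ with probability at least $1/2$. By \eqref{eq:change}, the same event has $P^+$-probability at least $\frac14t^{-640\omega/\beta^4}\ge t^{-\eta}$.

Finally, replace each $\bot$ by $*$. This does not decrease $F$, and it turns $P^+$ into $p_{\theta'}$, where $1-\theta'=(1-\beta)\tau(1-\theta)\ge1-5\beta$. One more use of (G1) completes the proof.
\end{proof}

\section{Seedless Multimergers and the Solid Cube}\label{sec:cons}

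Let $E:(\{0,1\}^n)^t\to\{0,1\}^m$. The largest probability of the output $y$, over all sources that are uniform on the parts in $S$, is exactly $\pr_S(E^{-1}(y))$. So Theorems~\ref{thm:upper} and~\ref{thm:lower} give the following. For the construction, apply Theorem~\ref{thm:upper} to the first $\lceil\log_2t\rceil$ bits of each part.

\begin{corollary}\label{cor:merger}
Fix $\alpha,\eps>0$. Let $1\le s\le(1-\alpha)t$ and $m=O(\log t)$.
\begin{enumerate}
\item If $m\le(1-\eps)\log_2t$, then every $E$ takes a single value with probability $1-o(1)$ on some $s$-where random source.
\item Every $E$ has output min-entropy at most $\frac st\max(0,m-\log_2t)+o(\log t)$ on some $s$-where random source.
\item If $n\ge\log_2t$, then some $E$ has output min-entropy at least $\frac st(m-\log_2t-\log_2\log_2t-O(1))$ on every $s$-where random source.
\end{enumerate}
\end{corollary}

\begin{corollary}
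The lower bound of Theorem~\ref{thm:lower} also holds for covers of $[0,1]^t$ by $c$ Borel sets, with Lebesgue measure in place of density.
\end{corollary}
\begin{proof}
Projections of Borel sets are Lebesgue measurable. Choose $N$ independent uniform points on each axis. As $N\to\infty$, the density of each projection in the corresponding grid tends in probability to its measure. Now apply Theorem~\ref{thm:lower} to the cover restricted to the grid. Each projection of a restricted set is contained in the projection of the original set.
\end{proof}

Our lower bound loses a factor $t^{o(1)}$, and we have not made it explicit. In particular, we do not know whether the threshold for control is at $c=\Theta(t)$, at $c=\Theta(t\log t)$, or slightly lower than both. We also leave open the exact exponent when the coalition is a prescribed vanishing fraction of the players.

\end{document}
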